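\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Km}{K_{3,3}^-}

\begin{document}

\title{Odd stars and odd circuits are the only thin obstructions\\ to the max-multiflow min-multicut equality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signed graph is flow-partitionable if the cycle relaxation of correlation clustering is exact for all weights. In that case the maximum multiflow equals the minimum multicut. Lange asked for a characterization by forbidden minors. He found the odd flow-stars, the odd flow-circuits and one further obstruction, and he solved the problem when the positive edges form a tree or a circuit. We solve it whenever the positive graph has no minor isomorphic to $K_{3,3}$ minus an edge, with no restriction on the negative edges. This class contains all series-parallel networks, and it is the largest minor-closed class in which odd flow-stars and odd flow-circuits suffice. For arbitrary signed graphs, we show that these two families are the only minimal obstructions with a thin Lehman core, and that Lange's list is complete unless some minimally nonideal clutter has a fat core other than the three classical ones. We do not remove this last condition.
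\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{signed graph} $G=(V,E^+,E^-)$ is a loopless graph whose edge set $E$ is split into \emph{positive} and \emph{negative} edges. Its \emph{positive graph} is $G^+:=(V,E^+)$. A \emph{flow} is the edge set of a circuit with exactly one negative edge. Following Lange~\cite{Lan20}, we call $G$ \emph{flow-partitionable} if the polyhedron
\begin{equation}\label{eq:P}
\{x\in\R^E:\ x\ge0,\ x(C)\ge1\text{ for every flow }C\}
\end{equation}
is integral. This polyhedron is the cycle relaxation of correlation clustering. If we read $G^+$ as a network and the negative edges as terminal pairs, then its face with $x_f=0$ for all $f\in E^-$ is the path relaxation of minimum multicut, whose dual is the maximum multiflow problem.

For partitions into two parts, the analogous property was characterized by Guenin~\cite{Gue01}. Less is known about~\eqref{eq:P}. By Hu's two-commodity theorem~\cite{Hu63}, signed graphs with at most two negative edges are flow-partitionable (see~\cite[Section~2]{Lan20}). By a theorem of Chopra~\cite{Cho94}, so are those in which the positive and negative edges together form a series-parallel graph. Cornaz~\cite{Cor11} studied integral multiflows in that case.

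A \emph{strong minor} of $G$ is obtained by deleting edges and isolated vertices and by contracting positive edges, where loops are discarded~\cite{Cor11,Lan20}. Strong minors of flow-partitionable signed graphs are flow-partitionable. A \emph{minimal obstruction} is a signed graph that is not flow-partitionable, while all its proper strong minors are. Lange~\cite{Lan20} gave the following signed graphs that are not flow-partitionable.
\begin{enumerate}[label=(\roman*)]
\item An \emph{odd flow-star} has positive edges $v_0v_i$ for $1\le i\le k$, and negative edges forming the cycle $v_1\dots v_k$, where $k\ge3$ is odd.
\item An \emph{odd flow-circuit} has positive edges $v_iv_{i+1}$ and negative edges $v_iv_{i+2}$, with indices modulo an odd $k\ge5$.
\item The \emph{flow-split-$K_5$} has a positive cycle $p\,p'q\,q'$, positive paths $p\,u\,q$ and $p'v\,q'$, and negative edges $pq$, $p'q'$ and $uv$.
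\end{enumerate}
In (i) and (ii), the point with value $\frac12$ on $E^+$ and $0$ on $E^-$ is a vertex of~\eqref{eq:P}. The graph in (iii) is a minimal obstruction~\cite{Lan20}. Its positive graph is $K_{3,3}$ minus an edge, which we denote by $\Km$. Equivalently, $\Km$ is $K_4$ with two disjoint edges subdivided once.

\begin{problem}[Lange~\cite{Lan20}]\label{prob}
Characterize the flow-partitionable signed graphs by forbidden strong minors.
\end{problem}

Lange proved that (i) suffices if $G^+$ is a tree, and that (ii) suffices if $G^+$ is a circuit.

\subsection*{The results}

We determine how far the first two families reach.

\begin{theorem}\label{thm:main}
Let $G$ be a signed graph such that $G^+$ has no $\Km$ minor. Then $G$ is flow-partitionable if and only if it has no odd flow-star and no odd flow-circuit as a strong minor.
\end{theorem}

Because of (iii), the conclusion fails for every minor-closed class of positive graphs that contains $\Km$. Series-parallel graphs have no $K_4$ minor, so the theorem applies to them. The next corollary is a multicut counterpart of the theorem of Chakrabarti, Fleischer and Weibel~\cite{CFW12} on the cut condition in series-parallel networks.

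\begin{corollary}\label{cor:multicut}
Let $G^+$ be series-parallel, or more generally have no $\Km$ minor. The maximum multiflow equals the minimum multicut, for all capacities on $E^+$ and every set $D\subseteq E^-$ of terminal pairs, if and only if $G$ has no odd flow-star and no odd flow-circuit as a strong minor.
\end{corollary}

Our second theorem concerns all signed graphs. The clutter of flows of a minimal obstruction has a minimally nonideal minor $\cC$. The \emph{core} of $\cC$ consists of its members of minimum size $r$. If $\cC$ has $n$ elements and its smallest covers have size $s$, then $d:=rs-n\ge1$ (see Section~\ref{sec:cores}). The core is \emph{thin} if $d=1$ and \emph{fat} otherwise. There are infinitely many thin cores. The fat cores recorded in~\cite{CGT09,Lan20} are the lines of the Fano plane, the triangles of $K_5$, and the minimum covers of these triangles. We call these three \emph{classical}.

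\begin{theorem}\label{thm:cores}
Let $G$ be a minimal obstruction, and let $\cC$ be a minimally nonideal minor of its clutter of flows.
\begin{enumerate}[label=(\alph*)]
\item If the core of $\cC$ is thin, then $G$ is an odd flow-star or an odd flow-circuit.
\item If the core is a classical fat core, then $G$ is the flow-split-$K_5$.
\item If the core is fat, then $G^+$ has a $\Km$ minor.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conditional}
If every fat core of a minimally nonideal clutter is classical, then a signed graph is flow-partitionable if and only if it has none of (i)--(iii) as a strong minor.
\end{corollary}

Thus Problem~\ref{prob} is solved unconditionally in the class of Theorem~\ref{thm:main}, and only conditionally for all signed graphs. The closest earlier result is again due to Lange~\cite{Lan20}. He showed that if some negative edge is an element of $\cC$, then the core is fat, and he treated the classical cores in that case. The other case, which includes every thin core, was open beyond trees and circuits.

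\subsection*{Proof ideas}

\paragraph{Odd cycles of steps (Section~\ref{sec:steps}).} A step is a positive path with two edges whose ends are joined by a negative edge. In (i) and (ii), the steps arrange the positive edges in an odd cycle. We show that such a cycle yields (i) or (ii) however it crosses itself in $G$, provided that at most one positive edge is parallel to a negative edge (Proposition~\ref{prop:steps}).

\paragraph{Thin cores (Sections~\ref{sec:cores} and~\ref{sec:thin}).} Lehman's theorem provides two minimum covers with exactly one common edge. We contract all positive edges outside them. If the result had no odd cycle of steps, we could combine the two covers into a set that meets every core member once, which is impossible. The use of covers through a common element, and of exchanges between them, comes from the proofs of Guenin's theorem~\cite{Gue01,Sch02}.

\paragraph{Fat cores (Section~\ref{sec:fat}).} We restore the variable of a contracted negative edge and follow an edge of the resulting polyhedron away from the fractional vertex. Its other end is integral. This forces the negative edge to have at least $d(r-1)$ shortest paths (Lemma~\ref{lem:count}). Since all these paths are linearly independent, $G^+$ is strongly restricted.

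Section~\ref{sec:final} derives Theorem~\ref{thm:main} and the corollaries, and states what remains open.

\section{Odd cycles of steps}\label{sec:steps}

In this section we give a sufficient condition for a strong minor of type (i) or (ii). Throughout the paper, paths, degrees, adjacency and connectivity in a signed graph refer to its positive graph. Two disjoint vertex sets are \emph{linked} if a negative edge joins them.

A \emph{step} is a path $a\,v\,b$ whose ends are linked, and $v$ is its \emph{hinge}. The \emph{step graph} $\Sigma(G)$ has vertex set $E^+$, with two edges adjacent when they form a step.

\begin{proposition}\label{prop:steps}
Assume that $\Sigma(G)$ has an odd cycle and that at most one positive edge of $G$ is parallel to a negative edge. Then $G$ has an odd flow-star or an odd flow-circuit as a strong minor.
\end{proposition}

For the rest of the section, let $G$ be a counterexample with as few edges as possible and no isolated vertices. Deleting positive edges gives induced subgraphs of the step graph. So $\Sigma:=\Sigma(G)$ is a cycle $g_0g_1\dots g_{L-1}$ with $L$ odd, and every negative edge joins the ends of a step. In particular, $G^+$ is connected and each of its edges lies in exactly two steps.

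The graph $G^+$ is simple, since parallel edges would be nonadjacent vertices of $\Sigma$ with the same neighbors. There is also no \emph{crossed square}, that is, no positive $4$-cycle whose two diagonals are negative edges, since it would give a $4$-cycle in $\Sigma$.

\begin{lemma}\label{lem:parallel}
No positive edge is parallel to a negative edge.
\end{lemma}

\begin{proof}
Suppose that $g_0=xy$ is parallel to a negative edge. Then $x$ and $y$ are the ends of a step, say $g_i=xm$ and $g_{i+1}=my$ with $1\le i\le L-2$. If $i=1$, the step $\{g_0,g_1\}$ shows that $g_2$ is also parallel to a negative edge. So $i\ge2$, and by symmetry $i\le L-3$.

If $i$ is odd, contract $h:=g_{i+1}$ and keep $g_0,\dots,g_{i-1}$. If $i$ is even, contract $h:=g_{i+2}$ and keep $g_0,\dots,g_i$. Delete the remaining positive edges. Since $h\ne g_0$, no edge is parallel to $h$, so no loop arises and the steps among the kept edges survive.

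For odd $i$, the contraction makes $g_i$ parallel to $g_0$, so $\{g_{i-1},g_0\}$ becomes a step. For even $i$, the negative edge of the step $\{g_{i+1},h\}$ now joins $m$ and $y$, so $\{g_i,g_0\}$ becomes a step. In both cases the new step graph has an odd cycle.

A kept edge can become parallel to a negative edge only if it formed a step with $h$, and the only kept edge that can be a neighbor of $h$ in $\Sigma$ is $g_0$. So we have a smaller counterexample, a contradiction.
\end{proof}

We use three observations. For $W\subseteq V$, let $H_W$ be the graph on the components of $G^+-W$ in which two components are adjacent if they are linked. A positive edge with an end outside $W$ \emph{belongs} to the component containing that end.
\begin{enumerate}[label=(O\arabic*)]
\item There are no disjoint connected sets $Z,X_1,\dots,X_k$, with $k\ge3$ odd, such that every $X_i$ is adjacent to $Z$ and linked to $X_{i+1}$, with indices modulo $k$. Contracting them would give an odd flow-star. We call $Z$ the \emph{center} and the $X_i$ the \emph{leaves}.
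\item If the edges of a step belong to different components of $G^+-W$, then its hinge is in $W$ and these components are linked. So a path of $\Sigma$ with no edge inside $W$ gives a walk in $H_W$.
\item Let $a\ne b$ lie in a component $K$ of $G^+-W$, and let $ap$ be the first edge of a shortest $a$--$b$ path $Q$ in $K$. If some step containing $ap$ lies in $K$, then $K$ contains disjoint, connected, linked sets $X\ni a$ and $Y\ni b$. For a step $a\,p\,q$, take $X=\{a\}$ and $Y=(V(Q)\setminus\{a\})\cup\{q\}$. For a step $q\,a\,p$, we have $q\notin V(Q)$, and we take $X=\{a,q\}$ and $Y=V(Q)\setminus\{a\}$.
\end{enumerate}

\begin{lemma}\label{lem:cutvertex}
The graph $G^+$ has no cut vertex.
\end{lemma}

\begin{proof}
Suppose that $v$ is a cut vertex, and let $H:=H_{\{v\}}$. By (O1), $H$ is bipartite. Since $L$ is odd, (O2) shows that two consecutive edges of $\Sigma$ belong to the same component $K$.

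Take a maximal path of $\Sigma$ formed by edges that do not belong to $K$. It is preceded by an edge $va$ and followed by an edge $vb$, with $a,b\in K$. These edges are distinct, because at least two edges belong to $K$, so $a\ne b$. By (O2), $H-K$ contains a path $K_1\dots K_l$ with $K_1$ linked to $a$ and $K_l$ linked to $b$. Since $H$ is bipartite, $l$ is odd.

Let $ap$ be as in (O3). By Lemma~\ref{lem:parallel}, $a\,p\,v$ is not a step. So at most one step containing $ap$ uses $v$, and (O3) gives sets $X$ and $Y$. The center $\{v\}$ and the leaves $X,K_1,\dots,K_l,Y$ contradict (O1).
\end{proof}

\begin{lemma}\label{lem:hinges}
The two steps containing a positive edge have different hinges.
\end{lemma}

\begin{proof}
Suppose that $a\,v\,z$ and $z\,v\,b$ are steps with $a\ne b$, and let $W:=\{v,z\}$. By Lemma~\ref{lem:cutvertex}, every component of $G^+-W$ is adjacent to both $v$ and $z$.

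Assume first that $a$ and $b$ lie in one component $K$, and let $ap$ be as in (O3). If a step containing $ap$ lies in $K$, then the center $\{v\}$ and the leaves $X,Y,\{z\}$ contradict (O1). So both steps containing $ap$ meet $W$. By Lemma~\ref{lem:parallel}, neither $z\,a\,p$ nor $a\,p\,v$ is a step. Hence $v\,a\,p$ and $a\,p\,z$ are steps, and $v\,a\,p\,z$ is a crossed square.

So $a$ and $b$ lie in different components. By (O2), applied to $\Sigma-vz$, the graph $H_W$ contains a path $K_1\dots K_l$ with $a\in K_1$, $b\in K_l$ and $l\ge2$. If $l$ is even, take the leaves $\{z\},K_1,\dots,K_l$. If $l$ is odd, take $K_1\cup\{z\},K_2,\dots,K_l$. With center $\{v\}$, this contradicts (O1).
\end{proof}

By Lemma~\ref{lem:hinges}, the sequence $g_0,\dots,g_{L-1}$ is an Euler tour of $G^+$, and vertices two positions apart on the tour are linked. Any five consecutive vertices of the tour are distinct. Indeed, a repetition after three edges would contradict Lemma~\ref{lem:parallel}, and a repetition after four would give a crossed square.

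\begin{lemma}\label{lem:edge}
For every positive edge $vz$, the graph $G^+-\{v,z\}$ is connected.
\end{lemma}

\begin{proof}
Otherwise two consecutive edges of $\Sigma-vz$ belong to different components $K$ and $K'$. We may assume that their hinge is $v$, so that the tour contains $a'a\,v\,b\,b'$ with $a\in K$ and $b\in K'$. The vertices $a'$ and $b'$ are linked to $v$, so they differ from $z$. Hence $a'\in K$ and $b'\in K'$. The sets $K$, $K'$ and $\{v\}$ are pairwise linked, and they are adjacent to $z$ by Lemma~\ref{lem:cutvertex}. This contradicts (O1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:steps}]
If $G^+$ is a cycle, then $L\ge5$ by Lemma~\ref{lem:parallel}, and $G$ contains an odd flow-circuit. So some vertex $v$ has degree at least $3$. Let $a''a'a\,v\,z\,z'z''$ be a part of the tour, and let $W:=\{a,v,z\}$. None of $a'',a',z',z''$ lies in $W$. By Lemma~\ref{lem:edge}, every component of $G^+-W$ is adjacent to both $a$ and $z$. Let $K$ be a component that is also adjacent to $v$.

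If $a',z'\notin K$, then the center $K$ and the leaves $\{a,a'\},\{v\},\{z,z'\}$ contradict (O1). So we may assume that $z'\in K$. Then $z''\in K$, and $K$ is linked to $z$.

The set $X:=V\setminus(K\cup\{v,z\})$ is connected and contains $a$, so it is linked to $z$. It is also linked to $K$. If $a'\in K$, this follows from $a''\in K$. Otherwise it follows from (O2), applied to the path of $\Sigma$ from $zz'$ to $a'a$ that avoids $av$ and $vz$. The center $\{v\}$ and the leaves $X,\{z\},K$ contradict (O1).
\end{proof}

\section{The core of a minimal obstruction}\label{sec:cores}

In this section we apply Lehman's theorem and translate it into statements about paths.

A clutter is \emph{ideal} if its covering polyhedron $\{x\ge0: x(C)\ge1\text{ for all members }C\}$ is integral. The deletion $\cC\setminus e$ consists of the members avoiding $e$, and the contraction $\cC/e$ consists of the minimal sets $C\setminus\{e\}$. Both operations preserve idealness. A clutter is \emph{minimally nonideal} if it is not ideal but its proper minors are. A \emph{cover} is a set that meets all members. Let $\Delta_k$ be the clutter with members $\{1,\dots,k\}$ and $\{0,1\},\dots,\{0,k\}$.

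\begin{theorem}[Lehman~\cite{Leh90}; see also~\cite{Sey90,Pad93}]\label{thm:lehman}
Let $\cC$ be a minimally nonideal clutter on $n$ elements that is not $\Delta_k$ for any $k\ge3$. Then $\cC$ has exactly $n$ members $C_1,\dots,C_n$ of minimum size $r\ge2$ and exactly $n$ covers $B_1,\dots,B_n$ of minimum size $s$. Every element lies in exactly $r$ of the $C_i$, and $d:=rs-n\ge1$. For a suitable order, the matrices $A$ and $B$ with rows $\chi^{C_i}$ and $\chi^{B_i}$ satisfy
\[
AB^\top=B^\top A=J+dI,
\]
where $J$ is the all-ones matrix.
\end{theorem}

In particular, $|C_i\cap B_i|=d+1$, so $r,s\ge d+1$. The matrix $A$ is nonsingular, with $A^{-1}=\frac1d(B^\top-\frac1rJ)$, and $\bar x:=\frac1r\one$ is the only solution of $Ax=\one$. Call an index $i$ \emph{special} for an element $e$ if $e\in C_i\cap B_i$. The identity for $B^\top A$ shows that $e$ has exactly $d+1$ special indices, and that
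\begin{equation}\label{eq:special}
C_i\cap C_j=B_i\cap B_j=\{e\}\qquad\text{for distinct special indices $i,j$ of $e$.}
\end{equation}

From here to the end of Section~\ref{sec:fat}, let $G$ be a minimal obstruction, $\cF$ its clutter of flows, and $\cC$ a minimally nonideal minor of $\cF$. For every edge $e$, the clutter $\cF\setminus e$ is ideal. For a positive edge $e$, so is $\cF/e$, since it consists of the flows of $G/e$ and of a singleton for each negative edge parallel to $e$. Hence, as observed in~\cite{Lan20},
\[
\cC=\cF/U\qquad\text{for some }U\subseteq E^-.
\]
We call the edges of $U$ \emph{hard} and the other negative edges \emph{soft}. A member of $\cC$ is either a path between the ends of a hard edge, or a soft edge together with a path between its ends.

\begin{lemma}\label{lem:delta}
The clutter $\cC$ is not $\Delta_k$ for any $k\ge3$.
\end{lemma}

\begin{proof}
Suppose otherwise. If the element $0$ were soft, then $1$ and $2$ would be parallel positive edges on a common path. So $0$ is a positive edge $uv$. Each positive edge among $1,\dots,k$ has exactly one end in $\{u,v\}$, and a soft one is parallel to $uv$. The path in the member $\{1,\dots,k\}$ therefore either has at least three edges or joins $u$ and $v$. In both cases it has a subpath $u\,w\,v$. Since $\{uv,uw\}$ is a member, a hard edge joins $v$ and $w$. Then $\{vw\}$ contains a member, a contradiction.
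\end{proof}

So Theorem~\ref{thm:lehman} applies, and we use its notation. No two hard edges are parallel, since deleting one of them would leave $\cC$ unchanged. So every core member arises from a unique negative edge. Let $I_f$ be the set of indices of the core members arising from $f$, and let $t_f:=|I_f|$. If $f$ is soft, then $t_f=r$. If $f$ is hard, then $t_f\ge1$, because otherwise $\bar x$ would be a vertex for the ideal clutter $(\cF\setminus f)/(U\setminus\{f\})$.

All members of $\cC$ have at least $r$ elements. Hence the core members of $f$ correspond exactly to the shortest paths between its ends. We call these the \emph{core paths} of $f$. They have $r$ edges if $f$ is hard, and $r-1$ edges if $f$ is soft.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item The ends of a positive edge of $B_i$ lie in different components of $G^+-B_i$. The ends of a soft edge of $B_i$ lie in the same component.
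\item If $Q$ and $Q'$ are distinct shortest paths with the same ends, then at most one core member contains $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every flow meets $B_i$, and for each $e\in B_i$ some flow meets $B_i$ only in $e$. This gives the claim for soft $e$. If $e$ is positive and a path avoiding $B_i$ joined its ends, then rerouting along that path would give a flow avoiding $B_i$.

(b) Suppose that distinct core members $C$ and $C'$ contain $Q$. Replacing $Q$ by $Q'$ gives core members $D$ and $D'$, with $D\ne C$. Then $\chi^C+\chi^{D'}=\chi^{C'}+\chi^D$ is a nontrivial dependency among the rows of $A$.
\end{proof}

\section{Thin cores}\label{sec:thin}

In this section we find an odd cycle of steps in a contraction of $G$.

\begin{proof}[Proof of Theorem~\ref{thm:cores}(a)]
Let $d=1$. We first recall from~\cite{Lan20} that there is no soft edge. If $i$ were special for a soft edge $f$, then the path in $C_i$ would have exactly one edge in $B_i$, contrary to Lemma~\ref{lem:basic}(a).

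Let $e$ be a positive edge, with special indices $1$ and $2$. Write $C_i\cap B_i=\{e,g_i\}$ for $i=1,2$. Let $G^*$ be obtained from $G$ by contracting the positive edges outside $B_1\cup B_2$. No negative edge and no edge of $B_1\cup B_2$ becomes a loop.

In $G^*$, every path between linked vertices meets both $B_1$ and $B_2$. By~\eqref{eq:special}, only $e$ can be parallel to a negative edge, and $\Sigma(G^*)-e$ is bipartite with sides $B_1\setminus\{e\}$ and $B_2\setminus\{e\}$. A core member avoiding $e$ has one edge in each side, so it becomes a step. The members $C_1$ and $C_2$ become the steps $\{e,g_1\}$ and $\{e,g_2\}$. Every other core member containing $e$ meets $B_1\cup B_2$ only in $e$.

Let $K$ be the vertex set of the component of $\Sigma(G^*)-e$ that contains $g_1$. If $g_2\notin K$, then the symmetric difference $B_1\triangle K$ meets every core member exactly once. Its incidence vector then equals $\bar x$, which is absurd.

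So a path of $\Sigma(G^*)-e$ joins $g_1$ to $g_2$. It has odd length, and it forms an odd cycle with $e$. By Proposition~\ref{prop:steps}, $G$ has an odd flow-star or an odd flow-circuit as a strong minor. By minimality, $G$ equals this minor.
\end{proof}

\section{Fat cores}\label{sec:fat}

In this section we assume that $d\ge2$, and hence $r\ge3$. In Section~\ref{sec:count} we count core paths. Parts (b) and (c) of Theorem~\ref{thm:cores} are proved in Sections~\ref{sec:classical} and~\ref{sec:minor}.

\subsection{Counting core paths}\label{sec:count}

\begin{lemma}\label{lem:local}
The graph $G^+$ is simple and has no triangle, and each of its edges shares an end with at least three others. Every soft edge has three edge-disjoint core paths.
\end{lemma}

\begin{proof}
Every element $e$ has at least three special indices. Let $e$ be positive. By Lemma~\ref{lem:basic}(a), a positive cycle through $e$ contains a further edge of each of the corresponding covers, and these edges are distinct by~\eqref{eq:special}. The corresponding core paths have at least two edges each and share only $e$, which gives three edges adjacent to $e$. The last claim is~\eqref{eq:special} for a soft edge.
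\end{proof}

The proof of the next lemma adapts the dimension count from the proofs of Theorem~\ref{thm:lehman} in~\cite{Sey90,Pad93}.

\begin{lemma}\label{lem:count}
For every hard edge $f$, the equation $Ay=\one-\chi^{I_f}$ has a nonnegative integral solution $y_f$, and $t_f\ge d(r-1)$. Moreover, $|U|\equiv1\pmod r$.
\end{lemma}

\begin{proof}
Let $\cD:=\cF/(U\setminus\{f\})$, and let $P\subseteq\R^{n+1}$ be its covering polyhedron. Let $D_i:=C_i\cup\{f\}$ for $i\in I_f$, and $D_i:=C_i$ otherwise. The inequalities $z(D_i)\ge1$ are valid for $P$ and linearly independent. Every member of $\cD$ other than the $D_i$ has at least $r+1$ elements different from $f$. Define
\[
w:=\frac1d\sum_{i\in I_f}(\chi^{B_i}-\bar x),\qquad z(\lambda):=(\bar x-\lambda w,\ \lambda),
\]
where the last coordinate is that of $f$. Since $Aw=\chi^{I_f}$, the points $z(\lambda)$ form the line on which all $n$ inequalities are tight. We have $z(\lambda)\in P$ for small $\lambda\ge0$, and $z(\lambda)\notin P$ for $\lambda>1$. So the line meets $P$ in an edge, whose other end is a vertex $z:=z(\lambda^*)$ with $0<\lambda^*\le1$.

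We claim that $z$ is integral. Suppose not. Then $z_g>0$ for every positive edge $g$, since $\cD/g$ is ideal. We choose one more tight constraint and a set $R$ as follows.
\begin{itemize}
\item If $z_{f'}=0$ for some soft edge $f'$, we take this constraint, and we let $R:=D_i$ for some $i\in I_f$.
\item Otherwise all coordinates of $z$ are positive. Then some member of $\cD$ other than the $D_i$ is tight. We take its constraint and call this member $R$.
\end{itemize}
In both cases we have $n+1$ linearly independent tight constraints. One of them is $z(R)=1$, and $z$ has at least $r+1$ nonzero coordinates in $R$.

By Lemma~\ref{lem:local}, $G^+$ is not a path, so there is a positive edge $g\notin R$. Exactly $n+1-r$ of our constraints avoid $g$. They define a face of dimension at most $r-1$ of the covering polyhedron of $\cD\setminus g$, which is an integral polyhedron in $\R^n$. This face contains the restriction of $z$. By Carath\'eodory's theorem, the restriction is a combination of at most $r$ vertices and extreme rays of the face. Each such vertex has exactly one nonzero coordinate in $R$, and each such ray has none. So $z$ has at most $r$ nonzero coordinates in $R$, a contradiction.

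Hence $\lambda^*=1$, and $y_f:=\bar x-w$ is nonnegative and integral. With $m:=(t_f+d)/r$, we have
\[
\sum_{i\in I_f}\chi^{B_i}=m\one-d\,y_f .
\]
If $y_f\ne0$, this gives $m\ge d$. If $y_f=0$, then $t_f=n$ and $m=s>d$. So $t_f=rm-d\ge d(r-1)$.

Finally, $A(\bar x-y_f)=\chi^{I_f}$ for hard $f$, and $A\chi^{\{f\}}=\chi^{I_f}$ for soft $f$. The right-hand sides sum to $\one=A\bar x$. So $(|U|-1)\bar x$ is integral.
\end{proof}

\subsection{The classical cores}\label{sec:classical}

\begin{proof}[Proof of Theorem~\ref{thm:cores}(b)]
The classical cores have $d=2$, and $(n,r)$ equal to $(7,3)$, $(10,3)$ or $(10,4)$. We have $n=\sum_ft_f$, so Lemma~\ref{lem:count} gives $|U|=1$ and $n\ge2r-2+r(|E^-|-1)$. By Hu's theorem, $|E^-|\ge3$. So $(n,r)=(10,3)$, there are exactly two soft edges, and the core consists of the triangles of $K_5$.

Name the elements after the edges of $K_5$. No core member contains both soft edges, so we may call them $12$ and $34$. The paths $\{13,23\}$ and $\{14,24\}$ join the ends $p,q$ of the edge $12$, and they form a cycle $p\,p'q\,q'$. The paths $\{13,14\}$ and $\{23,24\}$ lie on this cycle, so the edge $34$ joins $p'$ and $q'$.

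Let $u$ and $v$ be the middle vertices of the paths $\{15,25\}$ and $\{35,45\}$. By Lemma~\ref{lem:local}, they are distinct and not on the cycle. The member $\{15,13,35\}$ is a path of the hard edge, and its ends are $u$ and $v$. So $G$ is the flow-split-$K_5$.
\end{proof}

\subsection{A \texorpdfstring{$\Km$}{K33-e} minor}\label{sec:minor}

\begin{lemma}\label{lem:twoconn}
The graph $G^+$ is $2$-connected.
\end{lemma}

\begin{proof}
Every negative edge has a core path, so $G^+$ has no isolated vertex. Suppose that $E^+$ splits into nonempty sets $E_1$ and $E_2$ with at most one common vertex.

Assume that a core path of some edge $f$ meets both sets. Then all core paths of $f$ pass through the common vertex. Since $t_f\ge2$, we may assume that two of them differ in $E_1$. By Lemma~\ref{lem:basic}(b), all of them have the same part in $E_2$, so they share an edge. For soft $f$ this contradicts Lemma~\ref{lem:local}. For hard $f$ it contradicts $t_f\ge2r-2>r$.

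So the core paths of each negative edge lie all in $E_1$ or all in $E_2$. Then $A$ is block diagonal up to permutations, although $A^{-1}$ has no zero entry.
\end{proof}

By Lemma~\ref{lem:local}, no two vertices of degree $2$ are adjacent.

\begin{lemma}\label{lem:degtwo}
A vertex $v$ of degree $2$ is incident with exactly one negative edge. Its other end $q(v)$ has distance $r$ from $v$. For each neighbor $u$ of $v$, two core paths of this edge start with $vu$ and continue with internally disjoint $u$--$q(v)$ paths. If $G^+$ has no $\Km$ minor, then $u$ and $q(v)$ are joined by three internally disjoint paths.
\end{lemma}

\begin{proof}
Let $w$ be the other neighbor of $v$. By~\eqref{eq:special}, at most one of the core paths that are special for $vu$ contains $vw$. So two of them end at $v$.

By Lemma~\ref{lem:local}, the negative edges at $v$ are hard. Each has at least $2r-2$ core paths, and at most $2r$ core members contain an edge at $v$. Since $r\ge3$, there is only one such negative edge. Let $q:=q(v)$. Our two paths continue from $u$ to $q$ without a common edge. If they shared an inner vertex, then exchanging their parts at this vertex would contradict Lemma~\ref{lem:basic}(b).

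The two $u$--$q$ paths form a cycle $\Gamma$ that avoids $v$ and $w$. Likewise, there are two internally disjoint $w$--$q$ paths that avoid $v$ and $u$. Let $p$ and $p'$ be their first vertices on $\Gamma$. If one of them is $q$, we obtain a third $u$--$q$ path through $v$ and $w$. Otherwise $p\ne p'$, and there are two cases.

Suppose that $p$ and $p'$ lie on the same $u$--$q$ path of $\Gamma$, with $p$ closer to $u$. There are two shortest $v$--$p$ paths. By Lemma~\ref{lem:basic}(b), the $w$--$q$ path through $p$ must continue along $\Gamma$, so it contains $p'$, a contradiction.

So $p$ and $p'$ lie on different $u$--$q$ paths of $\Gamma$. Then $u,w,p,p'$ are the branch vertices of a subdivision of $K_4$ in which $uw$ is subdivided by $v$ and $pp'$ by $q$. This is a $\Km$ minor.
\end{proof}

For the rest of the section we assume that $G^+$ has no $\Km$ minor, and we derive a contradiction. We use two standard properties of graphs without a $K_4$ minor. Both follow from a tree decomposition of width $2$. First, adding edges between pairs of vertices that are joined by three internally disjoint paths creates no $K_4$ minor, since each such pair lies in a bag. Second, if $ab$ is an edge and there is a further vertex, then some vertex other than $a$ and $b$ has at most two neighbors.

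\begin{lemma}\label{lem:K4}
Let $K$ be a component of $G^+-\{a,b\}$ with at least two vertices, where $a\ne b$. Then the graph $G_K$, obtained from $G^+[K\cup\{a,b\}]$ by adding the edge $ab$, has a $K_4$ minor.
\end{lemma}

\begin{proof}
Suppose not. Let $v\in K$ have degree $2$, and let $u\in K$ be a neighbor of $v$. By Lemma~\ref{lem:degtwo}, the vertex $q(v)$ has degree at least $3$ and lies in $K\cup\{a,b\}$, and three internally disjoint paths of $G_K$ join it to $u$.

Add the edge $u\,q(v)$ for all such $v$ and $u$, and then replace every vertex of $K$ of degree $2$ by an edge. The resulting graph has no $K_4$ minor, and it still contains a vertex of $K$. So it has a vertex $u\in K$ with at most two neighbors.

The vertex $u$ has degree at least $3$ in $G^+$, so two of its edges lead to the same neighbor $w$ in the new graph. By Lemma~\ref{lem:local}, they do so through two vertices $v,v'\in K$ of degree $2$. The vertices $q(v)$ and $q(v')$ are neighbors of $u$ in the new graph and differ from $w$, so they are equal. A shortest path from $u$ to this vertex is then contained in two core members, one ending at $v$ and one at $v'$. There are two such shortest paths, which contradicts Lemma~\ref{lem:basic}(b).
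\end{proof}

A \emph{wheel} consists of a cycle $\Theta$ and a \emph{hub} $h\notin V(\Theta)$ with at least three neighbors on $\Theta$. Let $N$ be the set of all neighbors of $h$ on $\Theta$. It is a stable set, and it divides $\Theta$ into \emph{arcs}, each of which has an inner vertex. A \emph{gap} is a component of $G^+-(N\cup\{h\})$.

Every subdivision of $K_4$ in $G^+$ gives a wheel whose hub is a branch vertex. Indeed, its subdivided edges meet all four triangles of $K_4$ and no two of them are disjoint, so they form a triangle.

\begin{lemma}\label{lem:gaps}
The neighbors of a gap are exactly the two ends of one arc.
\end{lemma}

\begin{proof}
We exclude three configurations. In each we find a $K_4$ minor with two disjoint subdivided edges.

First, suppose that $h$ has a neighbor outside $\Theta$. By Lemma~\ref{lem:twoconn}, there is a path with at least two edges from $h$ to a vertex $p$ of $\Theta$, with no inner vertex on $\Theta$. Take the branch vertices $h,p,a,c$, where $a,c\in N\setminus\{p\}$. Both $hp$ and $ac$ are subdivided.

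Second, suppose that a path $Q$ of $G^+-h$, with no edge or inner vertex on $\Theta$, joins two vertices $p,p'$ of $\Theta$ that are not on a common arc. Each $p$--$p'$ path of $\Theta$ has an inner vertex in $N$. If $Q$ has at least two edges, then $Q$ and the path through $h$ between these two vertices of $N$ are the subdivided edges.

If $Q$ is a single edge, we may assume that $p$ is an inner vertex of an arc with ends $a$ and $b$. Let $c\in N\setminus\{a,b\}$. By symmetry, $a,p,b,p',c$ occur in this order on $\Theta$, possibly with $p'=c$. Contract the part of $\Theta$ from $p'$ to $c$, and take the branch vertices $h,p,a,c$. The edge $hp$ is subdivided by $b$, and $ac$ is subdivided as well.

Third, suppose that $N=\{a,b,c\}$ and that a component of $G^+-h-V(\Theta)$ is adjacent to all three. Contract it to a vertex $p$. The same branch vertices give the same subdivided edges.

So each chord of $\Theta$ and each component of $G^+-h-V(\Theta)$ attaches within a single arc. The claim follows from Lemma~\ref{lem:twoconn}.
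\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cores}(c)]
Let $ab$ be a positive edge. Since $G^+$ has no triangle, every component of $G^+-\{a,b\}$ has at least two vertices. By Lemma~\ref{lem:K4}, $G^+$ contains a subdivision of $K_4$, and hence a wheel.

We first find a wheel in which all gaps are single vertices, except possibly those attached to one arc. If no wheel has a gap with at least two vertices, any wheel will do. Otherwise, among all wheels, choose a smallest gap $K$ with at least two vertices. Let $h$ be the hub of its wheel, and let $a,b$ be the neighbors of $K$. Take a subdivision of $K_4$ in $G_K$, and replace the edge $ab$ by the path $a\,h\,b$ if it is used. This gives a wheel inside $K\cup\{a,b,h\}$, with hub $h'\in K\cup\{a,b\}$ and neighbor set $N'$.

By Lemma~\ref{lem:gaps}, all neighbors of $h'$ lie in $N'$. Both $a$ and $b$ have a neighbor outside $K\cup\{a,b,h\}$, on another arc of the first wheel. So $h'\in K$ and $N'\subseteq K\cup\{a,b\}$. If $\{a,b\}\subseteq N'$, then every new gap not contained in $K$ has the neighbors $a$ and $b$. Otherwise $V\setminus(K\cup N')$ is connected, so only one new gap is not contained in $K$. All other new gaps are proper subsets of $K$, so they are single vertices. This is the wheel we wanted.

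Let $a_1,\dots,a_k$ be the neighbors of its hub in cyclic order, with the exceptional arc between $a_k$ and $a_1$. Let $v$ and $v'$ be the inner vertices of the arcs from $a_1$ to $a_2$ and from $a_2$ to $a_3$. They have degree $2$. By Lemma~\ref{lem:degtwo}, three internally disjoint paths join $q(v)$ to $a_2$, so $q(v)$ lies in no gap. Its distance from $v$ is $r\ge3$. Hence $q(v)\in\{a_3,\dots,a_k\}$ and $r=3$.

Now $a_2$ and $q(v)$ have two common neighbors, and one of them lies in a gap. So $q(v)=a_3$. The same argument gives $q(v')=a_1$. By Lemma~\ref{lem:degtwo}, there are two shortest $a_1$--$a_3$ paths. Each of them is contained in a core member ending at $v$ and in another ending at $v'$. This contradicts Lemma~\ref{lem:basic}(b).
\end{proof}

\section{Consequences and open questions}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:conditional}]
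The signed graphs (i)--(iii) are not flow-partitionable, so the conditions are necessary. Conversely, a signed graph that is not flow-partitionable has a minimal obstruction $G_0$ as a strong minor. If $G^+$ has no $\Km$ minor, neither has $G_0^+$, and $G_0$ is of type (i) or (ii) by Theorem~\ref{thm:cores}(a) and (c). If every fat core is classical, then $G_0$ is one of (i)--(iii) by Theorem~\ref{thm:cores}(a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:multicut}]
By linear programming duality, equality holds for $D$ and all capacities if and only if the clutter of minimal paths between the pairs in $D$ is ideal. This clutter is a minor of the clutter of flows, so Theorem~\ref{thm:main} gives sufficiency. Conversely, let $D$ be the set of negative edges of a strong minor of type (i) or (ii). Then the path clutter of $D$ has the edge set of an odd cycle as a minor, so it is not ideal.
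\end{proof}

We have not been able to exclude fat cores that are not classical. By Section~\ref{sec:fat}, a minimal obstruction outside (i)--(iii) would have a $2$-connected, triangle-free positive graph with a $\Km$ minor. Its number of hard edges would be $1$ modulo $r$, and each of them would have at least $2r-2$ shortest paths.

\begin{question}
Is the flow-split-$K_5$ the only minimal obstruction with a fat core? Is this true at least when the positive graph is planar?
\end{question}

\end{document}
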